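\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[linesnumbered,ruled,vlined]{algorithm2e}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{definition}{Definition}[section]
\newtheorem{construction}{Construction}[section]
\newtheorem{remark}{Remark}[section]

\newcommand{\Fq}{\mathbb{F}_q}
\newcommand{\Fqm}{\mathbb{F}_{q^m}}
\newcommand{\Fb}{\overline{\mathbb{F}}}
\newcommand{\KK}{\mathbb{K}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\bA}{\boldsymbol{A}}
\newcommand{\bB}{\boldsymbol{B}}
\newcommand{\bC}{\boldsymbol{C}}
\newcommand{\bE}{\boldsymbol{E}}
\newcommand{\bG}{\boldsymbol{G}}
\newcommand{\bM}{\boldsymbol{M}}
\newcommand{\bS}{\boldsymbol{S}}
\newcommand{\bV}{\boldsymbol{V}}
\newcommand{\bX}{\boldsymbol{X}}
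\newcommand{\bY}{\boldsymbol{Y}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Psuc}{P_{\mathsf{suc}}}
\newcommand{\tmax}{t_{\max}}
\newcommand{\rot}[2]{#1^{\langle #2\rangle}}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\nul}{null}
\DeclareMathOperator{\cl}{cl}
\DeclareMathOperator{\supp}{supp}

\title{Joint Decoding of Interleaved Alternant Codes\\ Far Beyond the Designed Distance}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Interleaved alternant codes, including interleaved BCH and Goppa codes, protect data against burst errors. They are usually decoded through their Reed--Solomon supercodes. For interleaving order $s$ and designed distance $d$ this gives the radius $\frac{s}{s+1}(d-1)$, which stays below $d$ for every $s$.

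We present a polynomial-time joint decoder whose radius for random burst errors is an unbounded multiple of $d$. It combines the Frobenius conjugates of the syndromes in one linear system. For every family of alternant codes over a fixed field $\Fq$ with $d\to\infty$ and $d=o(n)$, it corrects about $(1-1/q)\,d\log_q s$ errors when $s$ is a large constant. For random column multipliers it corrects about $d\log_q s$ errors. For extended BCH codes of rate $R$ over a fixed field and $s=n^{\gamma}$, it corrects any fraction of errors below $1-R^{\gamma}$, although $d/n$ tends to zero. For a fixed extension degree and growing $q$, a constant interleaving order suffices to approach the optimal fraction $1-R$.

We also prove that the classical decoder succeeds up to $\frac{s}{s+1}(d-1)$ for every alternant code, with a failure probability that decays exponentially in the distance to this radius. This solves an open problem from the dissertation of Liu.
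\end{abstract}

\section{Motivation and Overview}

Alternant codes are the subfield subcodes of generalized Reed--Solomon (GRS) codes. They include the BCH codes used in storage devices and the Goppa codes used in the McEliece cryptosystem. If $s$ codewords are corrupted at the same positions, they can be arranged as the rows of a matrix and decoded together. Such \emph{burst errors} arise in storage and in concatenated codes, and they are introduced on purpose in interleaved variants of the McEliece system \cite{HLPW19}.

The joint decoders of \cite{KL97,BKY03,SSB09} correct most burst errors of weight up to
\begin{equation}\label{eq:tmax}
\tmax:=\frac{s}{s+1}(d-1)
\end{equation}
in an $s$-interleaved GRS code of minimum distance $d$. Larger radii are reached in \cite{CS03,PR17} for some rates, and partly adversarial errors are treated in \cite{BCDZ25}. These algorithms also decode interleaved alternant codes, but their analysis does not carry over, because the error values then lie in a small subfield. Holzbaur et al.~\cite{HLN21} gave the first general bounds for this case; see also Chapter~6 of Liu's dissertation \cite{Liu24}. Their lower bounds on the success probability typically become trivial before $\tmax$, whereas simulations place the threshold at $\tmax$. Closing this gap is the first problem posed in \cite[Section~6.5]{Liu24}.

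A more basic question is whether $\tmax$ is the right target. A decoder that works for the GRS supercode cannot correct $d$ errors. An alternant code with extension degree $m$, however, has up to $m(d-1)$ redundant symbols, so most of its redundancy remains unused. The generic decoder of Metzner and Kapturowski \cite{MK90} uses all of it, but needs at least as many rows as there are errors. The efficient decoder of \cite{RV14} allows fewer rows and stays below $d$. For binary codes, each row contains only about half of the errors, so decoding the rows separately reaches about $d$. The list decoders of \cite{ABC11,HLH22} do not exceed this asymptotically when $d=o(n)$. Recent list decoders for Reed--Solomon codes at capacity, such as \cite{Jer26}, also work within the distance of the supercode. To our knowledge, for $d=o(n)$ and $s=o(d)$, no polynomial-time decoder was known to correct an arbitrarily large multiple of $d$ errors.

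We give such a decoder. Its radius grows like $d\log_q s$, and it connects the radius \eqref{eq:tmax} with the full redundancy of the code.

\subsection*{Overview of Results}

\textbf{Section~\ref{sec:prelim}} introduces the codes and the error model. \textbf{Section~\ref{sec:decoder}} presents the decoder and reduces its success to two rank conditions, one on the error values and one on the error positions.

\textbf{Section~\ref{sec:bounds}} contains the bounds. We first show that the decoder of \cite{SSB09} is unsuccessful on $t\le\tmax$ errors with probability at most $q^{-(s+1)(\tmax-t)}/(q-1)$ (Theorem~\ref{thm:classical}). For the new decoder we prove the following, where $1\le\kappa\le m$ is the number of conjugates used.
\begin{itemize}
\item For random column multipliers and any fixed error positions, the radius is
\[
\frac{\kappa s}{s+1+q+\dots+q^{\kappa-1}}\,(d-1)
\]
up to an additive term $O(\log n)$ (Theorem~\ref{thm:random}). The case $\kappa=1$ is \eqref{eq:tmax}.
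\item For \emph{every} alternant code with $d$ and $n/d$ large, and random error positions, the decoder comes arbitrarily close to
\[
\frac{\bigl(\kappa-\frac{\kappa-1}{q}\bigr)s}{s+q^{\kappa-1}}\,(d-1)
\]
(Theorem~\ref{thm:all}). This applies in particular to BCH and Goppa codes.
\item For extended BCH codes of rate $R$ over a fixed field and $s\ge n^\gamma$, any fraction of random errors below $1-R^\gamma$ is corrected (Theorem~\ref{thm:bch}).
\item For extended BCH codes of rate $R$, any fraction below $1-R-\eps$ is corrected with $s=2m\lceil m/\eps\rceil^m$, which does not depend on $q$ (Theorem~\ref{thm:bch}). Theorem~\ref{thm:box} is the analogue for random column multipliers.
\end{itemize}
As an example, consider binary alternant codes with random column multipliers, $n=1023$, $d=51$ and $s=25$. Here $\lfloor\tmax\rfloor=48$, while the new decoder corrects $117$ errors with probability above $99\%$.

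\section{Interleaved Alternant Codes}\label{sec:prelim}

\subsection{Basic Notations}
We write $[a,b]:=\{a,\dots,b\}$, $[n]:=[1,n]$ and $Q_\kappa:=1+q+\dots+q^{\kappa-1}$, and we set $0^0:=1$. For a matrix $\bM$ with $n$ columns and $\cX\subseteq[n]$, the submatrix formed by the columns in $\cX$ is $\bM|_\cX$. The \emph{nullity} $\nul(\bM)$ is the dimension of the right kernel. The \emph{closure} $\cl(\cX)$ consists of the indices of all columns in the column span of $\bM|_\cX$. The indices of the nonzero columns form $\supp(\bM)$.

Let $\theta$ be the inverse of the Frobenius automorphism $x\mapsto x^q$ of $\Fqm$. For an integer $b=\sum_{j=0}^{m-1}b_jq^j$ with digits $b_j\in[0,q-1]$, and for $l\ge0$, put
\[
\rot bl:=\sum_{j=0}^{m-1}b_j\,q^{(j+l)\bmod m}.
\]
This cyclic shift of the digits satisfies
\begin{equation}\label{eq:rot}
\rot bl\le bq^l\qquad\text{and}\qquad \theta^l\bigl(x^{\rot bl}\bigr)=x^b\quad\text{for all }x\in\Fqm .
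\end{equation}

\subsection{Codes and Error Model}

\begin{definition}[Alternant codes]
Let $\alpha_1,\dots,\alpha_n\in\Fqm$ be distinct \emph{code locators}, let $v_1,\dots,v_n\in\Fqm^*$ be \emph{column multipliers}, and let $2\le d\le n$. Put $r:=d-1$. The \emph{alternant code} of designed distance $d$ is
\[
\cC:=\Bigl\{\boldsymbol{c}\in\Fq^n\ \Big|\ \sum_{i=1}^n c_iv_i\alpha_i^a=0\text{ for all }a\in[0,r-1]\Bigr\}.
\]
Its dimension $k$ satisfies $n-k\le mr$. If $n=q^m$ and all $v_i=1$, then $\cC$ is an \emph{extended (primitive narrow-sense) BCH code}.
\end{definition}

A codeword of the $s$-interleaved code is a matrix $\bC\in\Fq^{s\times n}$ whose rows lie in $\cC$. The decoder receives $\bY=\bC+\bE$. We write $\cE:=\supp(\bE)$ and $t:=|\cE|$, and assume $1\le t<n$. As in \cite{HLN21,Liu24}, the columns of $\bE|_\cE$ are independent and uniform in $\Fq^s\setminus\{\boldsymbol 0\}$. Each theorem states whether $\cE$ is fixed or \emph{random}, which means uniform among the $t$-subsets of $[n]$. We denote by $\Psuc$ the probability that the decoder returns $\bC$.

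The \emph{syndromes} are
\[
\sigma_{u,a}:=\sum_{i=1}^nY_{u,i}v_i\alpha_i^a=\sum_{i\in\cE}E_{u,i}v_i\alpha_i^a,\qquad u\in[s],\ a\in[0,r-1].
\]

Once $t$ reaches the minimum distance, $\cE$ may contain the support of a codeword. This is why the results beyond $d$ take either the code or the error positions to be random. For $t>n-k$, every $\cE$ contains such a support, so even $t$ erasures cannot be corrected.

\section{Joint Decoding with Conjugate Syndromes}\label{sec:decoder}

The error values are fixed by $\theta$. Hence every conjugate $\theta^l(\sigma_{u,a})$ is a syndrome of the same error with respect to another parity check. We arrange these conjugates in a matrix whose rank is at most $t$ and whose dimensions can both be much larger than $d$.

\subsection{The Decoding Algorithm}

\begin{definition}[Decoding parameters]\label{def:param}
\emph{Decoding parameters} consist of a nonempty set $\cB\subseteq[0,r-1]$ and integers $r_0\ge r_1\ge\dots\ge r_{m-1}\ge0$ such that
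\[
r_l+\rot bl\le r\qquad\text{for all }b\in\cB\text{ and all }l\text{ with }r_l>0 .
\]
We put $D:=r_0+\dots+r_{m-1}$.
\end{definition}

We use two choices. The first is suited to small $q$, the second to large $q$.

\begin{construction}[Interval parameters]\label{con:interval}
For $\beta\in[r]$, let
\[
\cB:=[0,\beta-1],\qquad r_l:=\max\{0,\ r-(\beta-1)q^l\}.
\]
\end{construction}

\begin{construction}[Box parameters]\label{con:box}
For an integer $c\ge q^m/r$, let $\cB$ consist of the integers in $[0,q^m-1]$ all of whose digits are smaller than $\lceil q/c\rceil$. For every $l$, let
\[
r_l:=r-(\lceil q/c\rceil-1)Q_m .
\]
\end{construction}

Construction~\ref{con:interval} satisfies Definition~\ref{def:param} by \eqref{eq:rot}. In Construction~\ref{con:box}, the set $\cB$ is invariant under cyclic shifts and its largest element is $(\lceil q/c\rceil-1)Q_m$. Since $\lceil q/c\rceil-1\le(q-1)/c$, we have
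\begin{equation}\label{eq:boxr}
r_l>r-q^m/c\ge0 ,
\end{equation}
so Definition~\ref{def:param} holds here as well.

Given decoding parameters, let $(l,a)$ range over $l\in[0,m-1]$ and $a\in[0,r_l-1]$, and let $(u,b)$ range over $[s]\times\cB$. We define three matrices over $\Fqm$:
\begin{align}
\bA&\in\Fqm^{D\times n},& A_{(l,a),i}&:=\theta^l(v_i\alpha_i^a)\quad(i\in[n]),\label{eq:A}\\
\bB&\in\Fqm^{s|\cB|\times t},& B_{(u,b),i}&:=E_{u,i}\,\alpha_i^b\quad(i\in\cE),\label{eq:B}\\
\bS&\in\Fqm^{s|\cB|\times D},& S_{(u,b),(l,a)}&:=\theta^l\bigl(\sigma_{u,\,a+\rot bl}\bigr).\label{eq:S}
\end{align}
The matrix $\bA$ does not depend on the error. The matrix $\bS$ is known to the decoder, since $a+\rot bl\le r-1$.

\begin{algorithm}[ht]
\caption{Joint Decoding with Conjugate Syndromes}\label{alg}
\DontPrintSemicolon
\KwIn{received word $\bY$, decoding parameters}
\KwOut{a codeword or \texttt{decoding failure}}
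Compute the syndromes and the matrix $\bS$ in \eqref{eq:S}\;
$\hat\cE\gets\{i\in[n]\mid\text{the transposed $i$-th column of $\bA$ lies in the row span of $\bS$}\}$\;
\eIf{exactly one $\hat\bE\in\Fq^{s\times n}$ with $\supp(\hat\bE)\subseteq\hat\cE$ has the syndromes $\sigma_{u,a}$}{\Return $\bY-\hat\bE$}{\Return \texttt{decoding failure}}
\end{algorithm}

The last step of Algorithm~\ref{alg} is erasure decoding of each row. All steps are linear algebra on matrices with at most $\max\{sr,mr,n\}$ rows and columns. The running time is therefore polynomial in $s$, $n$, $m$ and $\log q$.

\subsection{Condition on Successful Decoding}

\begin{definition}[Isolated sets]
A set $\cE\subseteq[n]$ is \emph{isolated} for a matrix $\bM$ with $n$ columns if $\nul(\bM|_{\cE\cup\{i\}})=0$ for every $i\in[n]$.
\end{definition}

A set that is isolated for a matrix remains isolated when rows are added.

\begin{lemma}[Sufficient condition on successful decoding]\label{lem:crux}
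If $\nul(\bB)=0$ and $\cE$ is isolated for $\bA$, then Algorithm~\ref{alg} returns $\bC$.
\end{lemma}
\begin{proof}
By $\theta(E_{u,i})=E_{u,i}$ and \eqref{eq:rot},
\[
S_{(u,b),(l,a)}=\sum_{i\in\cE}E_{u,i}\,\theta^l\bigl(\alpha_i^{\rot bl}\bigr)\,\theta^l(v_i\alpha_i^a)=\sum_{i\in\cE}E_{u,i}\alpha_i^b\cdot\theta^l(v_i\alpha_i^a).
\]
Thus $\bS=\bB\cdot(\bA|_\cE)^\top$. Since $\bB$ has rank $t$, the row span of $\bS$ equals that of $(\bA|_\cE)^\top$. Hence $\hat\cE=\cl(\cE)$, which equals $\cE$ because $\cE$ is isolated.

Suppose that $\hat\bE$ is supported in $\cE$ and has the same syndromes as $\bE$. Every row of $\hat\bE-\bE$ is a codeword of $\cC$. Applying $\theta^l$ to the parity checks shows that it lies in the kernel of $\bA$. As $\nul(\bA|_\cE)=0$, we get $\hat\bE=\bE$.
\end{proof}

\begin{remark}[Relation to earlier decoders]
The factorization of $\bS$ is an instance of an error-locating pair \cite{Pel92}. Such pairs were built from the full defining set of a cyclic code in \cite{DK94} and combined with power decoding in \cite{CP20}. Our pair is deliberately unbalanced: one side is only as large as $\cB$, and the $s$ rows make up for this. For $\beta=1$, Algorithm~\ref{alg} is the decoder of \cite{MK90}. The reduction of random errors to random erasures in a larger code was used for Reed--Muller codes in \cite{SSV17}. Multiplicative relations between conjugate parity checks also underlie the distinguisher of \cite{FGO13}.
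\end{remark}

\section{Bounds on Success Probability}\label{sec:bounds}

\subsection{Technical Preliminary Results}

\subsubsection*{Nullity of Stacked Vandermonde Matrices}

The first lemma says that our structured matrices obey the usual bound on rank deficiency for uniformly random matrices over $\Fq$.

\begin{lemma}\label{lem:nullity}
Fix a set $\cE\subseteq[n]$ of size $t$.
\begin{enumerate}
\item[(i)] For $\cB=[0,\beta-1]$, we have $\Pr\{\nul(\bB)>0\}\le q^{t-s\beta}/(q-1)$.
\item[(ii)] If the $v_i$ are independent and uniform in $\Fqm^*$, then $\Pr\{\nul(\bA|_\cE)>0\}\le q^{t-D}/(q-1)$.
\end{enumerate}
\end{lemma}
\begin{proof}
Number the positions so that $\cE=[t]$. Both matrices have the form
\[
M_{(l,a),i}=y_{i,l}\,x_{i,l}^{\,a},\qquad a\in[0,\delta_l-1],\ i\in[t].
\]
In (i), $l\in[s]$ and $(x_{i,l},y_{i,l},\delta_l)=(\alpha_i,E_{l,i},\beta)$. In (ii), $l\in[0,m-1]$ and $(x_{i,l},y_{i,l},\delta_l)=(\theta^l(\alpha_i),\theta^l(v_i),r_l)$. Let $\Delta:=\sum_l\delta_l$. By Markov's inequality for $q^{\nul(\bM)}-1$, it suffices to show that
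\begin{equation}\label{eq:moment}
\EE\bigl[q^{\nul(\bM)}\bigr]\le1+q^{t-\Delta}.
\end{equation}
We use induction on $t$, simultaneously for all $\beta\ge0$ in (i) and for all non-increasing sequences of nonnegative integers in (ii). The claim is clear if $t=0$ or $\Delta=0$. Otherwise, discard the indices $l$ with $\delta_l=0$, and let $\kappa\ge1$ be the number of remaining ones.

Condition on the first $t-1$ columns of $\bM$, and let $h$ be their nullity. Their left kernel is the space $N$ of tuples of polynomials $(P_l)_l$ with
\[
\deg P_l<\delta_l\qquad\text{and}\qquad\sum_ly_{i,l}P_l(x_{i,l})=0\quad\text{for all }i<t .
\]
It has dimension $\Delta-(t-1)+h$. Let $U\subseteq\Fqm^\kappa$ be the image of $N$ under $(P_l)_l\mapsto(P_l(x_{t,l}))_l$.

Let $\bM'$ be the matrix with $t-1$ columns obtained by replacing $\delta_l$ by $\delta_l-1$ and $y_{i,l}$ by $y_{i,l}(x_{i,l}-x_{t,l})$, and put $h':=\nul(\bM')$. Dividing each $P_l$ by $x-x_{t,l}$ identifies the kernel of $N\to U$ with the left kernel of $\bM'$. The latter has dimension $\Delta-\kappa-(t-1)+h'$. Hence $\dim U=\kappa-(h'-h)$, and the orthogonal complement $U^\perp$ has dimension $j:=h'-h$.

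The last column of $\bM$ lies in the span of the others if and only if $(y_{t,l})_l\in U^\perp$. We claim that this has conditional probability at most
\begin{equation}\label{eq:step}
\frac{q^j-1}{q^\kappa-1}.
\end{equation}
In (i), we have $\kappa=s$. Vectors of $\Fq^s$ that are independent over $\Fq$ are independent over $\Fqm$, so $|U^\perp\cap\Fq^s|\le q^j$. This gives \eqref{eq:step}.

In (ii), the remaining indices are $0,\dots,\kappa-1$, and we may assume $j<\kappa$. The elements $v$ with $(\theta^l(v))_{l<\kappa}\in U^\perp$ form an $\Fq$-space. Any $j+1$ elements that are independent over $\Fq$ give independent vectors $(\theta^l(v))_{l\le j}$, since these vectors form a Moore matrix up to an automorphism and the order of the coordinates. So the $\Fq$-space has dimension at most $j$. The probability is at most $(q^j-1)/(q^m-1)$, and \eqref{eq:step} follows from $\kappa\le m$.

Put $\eta:=(q-1)/(q^\kappa-1)\le1$. By \eqref{eq:step}, the conditional expectation of $q^{\nul(\bM)}$ is at most
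\[
q^h\bigl(1+\eta(q^j-1)\bigr)=(1-\eta)q^h+\eta q^{h'} .
\]
The induction hypothesis applies to $\bM'$. Indeed, in (i) the factors $\alpha_i-\alpha_t\ne0$ only rescale the columns. In (ii), $\bM'$ belongs to the multipliers $v_i(\alpha_i-\alpha_t)$, which are again independent and uniform. Therefore
\[
\EE\bigl[q^{\nul(\bM)}\bigr]\le1+q^{t-1-\Delta}\bigl(1-\eta+\eta q^\kappa\bigr)=1+q^{t-\Delta}.\qedhere
\]
\end{proof}

For the box parameters we need two known results.
\begin{itemize}
\item The columns of a matrix $\bV$ can be partitioned into $N$ independent sets if $|\cX|\le N\rank(\bV|_\cX)$ for every set $\cX$ of columns \cite{Edm65}.
\item For a nonzero polynomial of degree $h$ over $\Fqm$, the expected multiplicity of vanishing at a uniformly random point with coordinates in $\Fq$ is at most $h/q$ \cite{DKSS13}.
\end{itemize}

\begin{lemma}\label{lem:box}
For the box parameters and any fixed $\cE$, we have $\Pr\{\nul(\bB)>0\}\le t\,q^{-\lfloor s/c^m\rfloor}$.
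\end{lemma}
\begin{proof}
Put $N:=c^m$ and $\bV:=(\alpha^b)_{b\in\cB,\,\alpha\in\Fqm}$. This matrix has rank $|\cB|\ge q^m/N$. Since $(x+z)^b=\prod_j(x^{q^j}+z^{q^j})^{b_j}$, its row span is invariant under translations of $\Fqm$. Hence, if $\cI\subseteq\Fqm$ indexes a column basis, then so does every translate $\cI+z$. For $\cX\subseteq\Fqm$, the average of $|\cX\cap(\cI+z)|$ over $z$ is at least $|\cX|/N$, so $|\cX|\le N\rank(\bV|_\cX)$. Thus $\Fqm$ has a partition into sets $\cI_1,\dots,\cI_N$ of independent columns.

Assume first that $\bE|_\cE$ is uniform in $\Fq^{s\times t}$, with zero columns allowed. Reveal its rows in $\lfloor s/N\rfloor$ groups of $N$ rows. Suppose that the rows of $\bB$ revealed so far have a right kernel of dimension $h>0$, spanned by the columns of $\bG\in\Fqm^{t\times h}$. Treat the entries $X_{u,i}$ of the next group as variables, and let $\bB(\bX)$ be the corresponding block of $\bB$.

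Set $X_{u,i}=1$ if $\alpha_i\in\cI_u$ and $X_{u,i}=0$ otherwise. At this point $\bB(\bX)$ has nullity zero. So some $h\times h$ submatrix of $\bB(\bX)\bG$ has a determinant that is a nonzero polynomial of degree $h$. At a point where $\bB(\bX)\bG$ has nullity $h'$, a constant change of basis makes $h'$ columns of this submatrix vanish. The determinant therefore vanishes there with multiplicity at least $h'$. It follows that the new kernel has expected dimension at most $h/q$.

Starting from $h=t$, we obtain $\EE[\nul(\bB)]\le tq^{-\lfloor s/N\rfloor}$, and Markov's inequality gives the bound. Finally, $\nul(\bB)=0$ implies that $\bE|_\cE$ has no zero column. Conditioning on the absence of zero columns can thus only increase the probability of $\nul(\bB)=0$.
\end{proof}

\subsubsection*{From Small Nullity to Isolation}

A large minimum distance makes the erasure threshold of a code sharp \cite{TZ00}. We use the following elementary form of this principle.

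\begin{lemma}\label{lem:subsample}
Let $\bM$ be a matrix with $n$ columns, any $g$ of which are independent, where $1\le g\le n$. Let $\cW\subseteq[n]$ have size $w\ge t$, and let $\cE$ be a uniformly random $t$-subset of $\cW$. Then
\[
\Pr\{\cE\text{ is not isolated for }\bM\}\le|\cl(\cW)|\cdot2^{\nul(\bM|_\cW)+1}\cdot\exp\Bigl(-\frac{g(w-t)}{2w}\Bigr).
\]
\end{lemma}
\begin{proof}
If $\cE$ is not isolated, then $\nul(\bM|_{\cE\cup\{i\}})>0$ for some $i\in\cl(\cE)\subseteq\cl(\cW)$. Fix $i\in\cl(\cW)$. We generate $\cE$ from $\cX=\cW$ by deleting $w-t$ uniformly random elements one at a time, and we follow $h:=\nul(\bM|_{\cX\cup\{i\}})$.

Initially $h\le\nul(\bM|_\cW)+1$, and $h$ never increases. If $h>0$, a nonzero kernel vector has at least $g$ nonzero entries in $\cX\setminus\{i\}$. Deleting any of these positions lowers $h$ by one, which at least halves $2^h-1$. This happens with probability at least $g/w$. So every deletion multiplies $\EE[2^h-1]$ by at most $\exp(-g/(2w))$. Markov's inequality and a union bound over $i$ finish the proof.
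\end{proof}

\subsection{A Lower Bound for the Classical Decoder}

Lemma~\ref{lem:nullity} already settles the problem from \cite[Section~6.5]{Liu24}.

\begin{theorem}[Success up to $\tmax$]\label{thm:classical}
Consider any alternant code with nonzero code locators and any fixed set $\cE$ of $t\le\tmax$ error positions. The decoder of \cite{SSB09} satisfies
\[
\Psuc\ge1-\frac{q^{-(s+1)(\tmax-t)}}{q-1}.
\]
\end{theorem}
\begin{proof}
By \cite[Lemma~6.3]{Liu24}, this decoder succeeds if and only if there is no nonzero $(z_i)_{i\in\cE}$ over $\Fqm$ with $\sum_{i\in\cE}E_{u,i}\alpha_i^bz_i=0$ for all $u\in[s]$ and $b\in[0,d-t-2]$. This is the condition $\nul(\bB)=0$ for $\beta=r-t$. Now apply Lemma~\ref{lem:nullity}(i) and note that $s\beta-t=(s+1)(\tmax-t)$.
\end{proof}

That decoder never succeeds for $t>\tmax$, since then $s(r-t)<t$. Its threshold is therefore $\tmax$ for all $q$, $m$ and $s$. From now on, $\Psuc$ refers to Algorithm~\ref{alg}.

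\subsection{Lower Bounds for Random Column Multipliers}

In this subsection, the code locators and the set $\cE$ are arbitrary and fixed. The column multipliers are independent and uniform in $\Fqm^*$, and $\Psuc$ includes their choice.

\begin{theorem}[Radius for random column multipliers]\label{thm:random}
With the interval parameters,
\begin{equation}\label{eq:explicit}
\Psuc\ge1-\frac{q^{t-s\beta}+(n-t)\,q^{t+1-D}}{q-1}.
\end{equation}
In particular, for $\kappa\in[m]$ let
\[
T_\kappa:=\frac{\kappa s}{s+Q_\kappa}\,(d-1)\qquad\text{and}\qquad\beta:=\lceil T_\kappa/s\rceil .
\]
Then $\Psuc\ge1-2n\,q^{-(T_\kappa-t)}$.
\end{theorem}
\begin{proof}
Apply Lemma~\ref{lem:nullity}(i) to $\cE$, and Lemma~\ref{lem:nullity}(ii) to the $n-t$ sets $\cE\cup\{i\}$ with $i\notin\cE$. Then \eqref{eq:explicit} follows from Lemma~\ref{lem:crux}.

For the second claim, $\kappa\le Q_\kappa$ gives $\beta\le r$. We have $s\beta\ge T_\kappa$ and
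\[
D\ge\kappa r-(\beta-1)Q_\kappa\ge\kappa r-\frac{T_\kappa Q_\kappa}{s}=T_\kappa .
\]
It remains to use $(1+(n-t)q)/(q-1)\le2n$.
\end{proof}

We have $T_1=\tmax$. Moreover, $T_2>\tmax$ as soon as $s\ge q$, and $T_2>d-1$ as soon as $s\ge q+2$. For fixed $q$ and $s\to\infty$ with $s\le q^m$, the choice $\kappa=\lfloor\log_q(s/\log s)\rfloor$ gives
\[
T_\kappa=(1-o(1))\,(d-1)\log_qs .
\]
Thus $s=q^{\gamma m}$ rows make a fraction $\gamma$ of $m(d-1)$ available for error correction. For large $q$, far fewer rows are needed.

\begin{theorem}[Approaching the full redundancy]\label{thm:box}
Let $0<\eps<1$, $c:=\lceil q^m/(\eps r)\rceil$ and $s\ge2mc^m$. With the box parameters,
\[
\Psuc\ge1-q^{-m}-2n\,q^{-((1-\eps)m(d-1)-t)} .
\]
\end{theorem}
\begin{proof}
By Lemma~\ref{lem:box}, $\Pr\{\nul(\bB)>0\}\le tq^{-2m}\le q^{-m}$. By \eqref{eq:boxr}, $D\ge(1-\eps)mr$. Lemma~\ref{lem:nullity}(ii) shows that $\cE$ fails to be isolated with probability at most $nq^{t+1-D}/(q-1)\le2nq^{t-D}$. Now apply Lemma~\ref{lem:crux}.
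\end{proof}

If $m$ is fixed and $d=\Omega(q^m)$, the required interleaving order is a constant. Since $n-k\le m(d-1)$, the radius is then at least $(1-\eps)(n-k)-O(\log n)$.

\subsection{A Lower Bound for Every Alternant Code}

For special column multipliers, the conjugate parity checks can be linearly dependent. This happens for BCH codes and binary Goppa codes. We show that on every large set of positions, each additional conjugate still contributes a fraction $1-1/q$ of its rows to the rank.

For $\kappa\in[m]$, let $\bA_\kappa$ consist of the rows $(l,a)$ of $\bA$ with $l<\kappa$, and put
\[
D^*:=r_0+\sum_{l=1}^{\kappa-1}\Bigl\lfloor\Bigl(1-\frac1q\Bigr)r_l\Bigr\rfloor,\qquad L:=2rq^{2\kappa-2}.
\]

\begin{lemma}[Rank of the conjugate parity checks]\label{lem:rank}
For every alternant code and every $\cX\subseteq[n]$ with $|\cX|>L$, we have $\rank(\bA_\kappa|_\cX)\ge D^*$.
\end{lemma}
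\begin{proof}
Raising all entries to the power $q^{\kappa-1}$ preserves the rank. The rows then become the evaluations of the distinct monomials
\[
(yx^a)^{q^{\kappa-1-l}},\qquad l\in[0,\kappa-1],\ a\in[0,r_l-1],
\]
at the points $(\alpha_i,v_i)$, $i\in\cX$. Let $\Fb$ be the algebraic closure of $\Fqm$, and let $\cP\subseteq\Fb[x,y]$ be the span of these monomials. Its elements have $x$-degree at most $\delta_x:=rq^{\kappa-1}$ and $y$-degree at most $\delta_y:=q^{\kappa-1}$. Let $\cR\subseteq\cP$ be the subspace vanishing at all the points. The rank equals $\dim(\cP/\cR)$. If $\cR=0$, the claim is clear, so assume $\cR\ne0$.

\emph{Step 1: the polynomials in $\cR$ vanish on a common curve.} Let $G$ be the greatest common divisor of $\cR$. We claim that $G$ has an irreducible factor $\Gamma$ that is neither in $\Fb[x]$ nor a multiple of $y$.

Suppose not. Then $G=y^jG_0(x)$; put $g:=\deg G_0$. Choose a nonzero $F_1\in G^{-1}\cR$. The multiples of each irreducible factor of $F_1$ form a proper subspace of $G^{-1}\cR$. As $\Fb$ is infinite, there is a nonzero $F_2\in G^{-1}\cR$ coprime to $F_1$. The ideal $(F_1,F_2)$ contains a nonzero $F\in\Fb[x]$ of degree at most $2(\delta_x-g)\delta_y$. Indeed, we take $F_1$ or $F_2$ if one of them is free of $y$, and their resultant with respect to $y$ otherwise. Since $v_i\ne0$, every $\alpha_i$ with $i\in\cX$ is a root of $G_0F$. The $\alpha_i$ are distinct, so
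\[
|\cX|\le g+2(\delta_x-g)\delta_y\le2\delta_x\delta_y=L,
\]
a contradiction.

\emph{Step 2: counting dimensions on the curve.} Let $\KK$ be the field of fractions of $\Fb[x,y]/(\Gamma)$. In $\KK$, the element $x$ is transcendental over $\Fb$, and $y\ne0$. Since $\Gamma$ divides all of $\cR$, the rank is at least the dimension of the image of $\cP$ in $\KK$.

For an $\Fb$-subspace $W\subseteq\KK$, the set $W^q$ of its $q$-th powers is an $\Fb$-subspace of the same dimension. Define
\[
V_l:=\{yP(x)\mid P\in\Fb[x],\ \deg P<r_l\},\qquad W_0:=V_0,\qquad W_l:=W_{l-1}^q+V_l .
\]
Then $\dim V_l=r_l$, and $W_{\kappa-1}$ is the image of $\cP$. With $U_l:=V_l\cap\KK^q$, we have
\[
\dim W_l\ge\dim W_{l-1}+r_l-\dim U_l .
\]
It therefore suffices to prove $\dim U_l\le\lceil r_l/q\rceil$.

Assume $U_l\ne0$, and let $p$ be the characteristic. If $x\in\KK^p$, then a nonzero element $yP(x)\in\KK^q$ shows that $y\in\KK^p$. This would give $\KK=\KK^p$, which is false for a function field in one variable. Hence $x\notin\KK^p$, and so the purely inseparable element $x$ has degree $q$ over $\KK^q$. Consequently, the sum
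\[
U_l+xU_l+\dots+x^{q-1}U_l
\]
is direct. It lies in $\{yP(x)\mid\deg P<r_l+q-1\}$. Thus $q\dim U_l\le r_l+q-1$, as required.
\end{proof}

\begin{theorem}[Radius for every alternant code]\label{thm:all}
Let $\kappa\in[m]$ and $0<\eps<1$, and put
\[
\kappa^*:=\kappa-\frac{\kappa-1}{q},\qquad T^*_\kappa:=\frac{\kappa^*s}{s+q^{\kappa-1}}\,(d-1).
\]
Consider any alternant code with $n\ge8\kappa q^{2\kappa}r/\eps$, and let $\cE$ be random of size $t\le(1-\eps)T_\kappa^*$. With the interval parameters for $\beta:=\lceil T^*_\kappa/s\rceil$,
\[
\Psuc\ge1-q^{-\eps T^*_\kappa}-r\,q^{2\kappa}\exp(-\eps r/16).
\]
\end{theorem}
\begin{proof}
If $r<6\kappa/\eps$, the right-hand side is negative. So assume $r\ge6\kappa/\eps$. By Lemma~\ref{lem:nullity}(i), $\nul(\bB)>0$ has probability at most $q^{-\eps T_\kappa^*}$. By Lemma~\ref{lem:crux}, it remains to bound the probability that $\cE$ is not isolated for $\bA_\kappa$.

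We first estimate the parameters. Bernoulli's inequality gives
\[
2\kappa^*\le2+(\kappa-1)(q-1)\le1+q^{\kappa-1}.
\]
Hence $\beta-1<T^*_\kappa/s\le r/2$ and $r_0>r/2$. Using $1+(1-1/q)(q+\dots+q^{\kappa-1})=q^{\kappa-1}$, we get
\[
D^*\ge\kappa^*r-(\beta-1)q^{\kappa-1}-(\kappa-1)\ge T^*_\kappa-(\kappa-1).
\]
Let $w:=D^*-1$. Then $w\le\kappa r\le n$ and $w\ge r/2-1\ge2\kappa/\eps$. Therefore
\[
t\le(1-\eps)(w+\kappa)\le(1-\eps/2)\,w .
\]

Choose a uniformly random $w$-subset $\cW\subseteq[n]$ one element at a time, and let $\cE$ be a uniformly random $t$-subset of $\cW$. By Lemma~\ref{lem:rank}, the closure of a set of at most $w$ columns of $\bA_\kappa$ has size at most $L$. In particular, $|\cl(\cW)|\le L$. After $j$ elements have been chosen, the next one increases the nullity with conditional probability at most $(L-j)/(n-j)\le L/n$. Thus
\[
\EE\bigl[2^{\nul(\bA_\kappa|_\cW)}\bigr]\le(1+L/n)^w\le\exp(\kappa rL/n)\le\exp(\eps r/16).
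\]
The rows with $l=0$ form a Vandermonde matrix with scaled columns, so any $r_0$ columns of $\bA_\kappa$ are independent. Lemma~\ref{lem:subsample} with $g=r_0$ now bounds the probability that $\cE$ is not isolated by
\[
2L\exp(\eps r/16)\exp(-\eps r/8)\le rq^{2\kappa}\exp(-\eps r/16).\qedhere
\]
\end{proof}

\begin{corollary}\label{cor:all}
Fix $q$ and $s$, and let
\[
0<\tau<\tau^*(s):=\max_{\kappa\ge1}\frac{\kappa^*s}{s+q^{\kappa-1}} .
\]
For every sequence of alternant codes over $\Fq$ with $d\to\infty$ and $d/n\to0$, Algorithm~\ref{alg} corrects $t\le\tau d$ errors at random positions with probability $1-\exp(-\Omega(d))$. As $s\to\infty$, we have $\tau^*(s)\ge(1-1/q-o(1))\log_qs$.
\end{corollary}
\begin{proof}
Since $q^m\ge n\to\infty$, the maximizing $\kappa$ is eventually at most $m$. Apply Theorem~\ref{thm:all} with a sufficiently small fixed $\eps$. For the last claim, take $\kappa=\lfloor\log_q(s/\log s)\rfloor$.
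\end{proof}

\subsection{A Constant Fraction of Errors for BCH Codes}

We now consider extended BCH codes, so that $n=q^m$. Their symmetry allows us to drop the condition on $n/d$ in Theorem~\ref{thm:all} and to use a number of conjugates proportional to $m$.

By \eqref{eq:rot}, row $(l,a)$ of $\bA$ is the evaluation of $x^z$, where $\rot zl=a$. The evaluations of $x^0,\dots,x^{n-1}$ on $\Fqm$ are independent. With
\[
\cZ_\kappa:=\{z\in[0,n-1]\mid\rot zl<r\text{ for some }l\in[0,\kappa-1]\},
\]
we therefore have, for $\kappa\in[m]$,
\begin{equation}\label{eq:bchrank}
\rank(\bA)\ge|\cZ_\kappa|-\sum_{l=0}^{\kappa-1}(r-r_l).
\end{equation}
The set $\cZ_m$ is the defining set of the code, so $|\cZ_m|=n-k$.

\begin{lemma}[Size of a partial defining set]\label{lem:density}
Fix $q$ and integers $0<J'<J$. Consider extended BCH codes with $m\to\infty$ and $k/n\to R\in(0,1)$, and let $\kappa:=J'\lfloor m/J\rfloor$. Then $d/n\to0$ and
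\[
|\cZ_\kappa|/n\ge1-R^{J'/J}-o(1).
\]
\end{lemma}
\begin{proof}
Let $z$ be uniform in $[0,n-1]$, so that its $m$ digits are independent. We first show that $r/n<m^{-1/2}$ for large $m$. Otherwise, every $z$ with $\nu:=\lceil\frac12\log_qm\rceil$ consecutive zero digits lies in $\cZ_m$. Then $k/n\le(1-q^{-\nu})^{\lfloor m/\nu\rfloor}$, and this bound tends to zero, contradicting $R>0$.

Let $\lambda:=\lceil2\log_qm\rceil$, and let $r'$ be the largest multiple of $q^{m-\lambda}$ not exceeding $r$. The event $F_l:=\{\rot zl<r'\}$ depends only on the $\lambda$ leading digits of $\rot zl$. It is contained in the event $\{\rot zl<r\}$, and the two probabilities differ by at most $m^{-2}$.

Put $\mu:=\lfloor m/J\rfloor$ and $\cI_j:=[j\mu,(j+1)\mu-\lambda]$ for $j\in[0,J-1]$. The $J$ events ``no $F_l$ with $l\in\cI_j$ occurs'' depend on disjoint sets of digits. So they are independent, and by cyclic symmetry they have the same probability $\pi$. At most $J\lambda$ indices in $[0,m-1]$ lie outside the sets $\cI_j$. Hence
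\[
\pi^J\le\Pr\{z\notin\cZ_m\}+m\cdot m^{-2}+J\lambda\,\frac rn=R+o(1).
\]
The sets $\cI_0,\dots,\cI_{J'-1}$ lie in $[0,\kappa-1]$. Therefore $\Pr\{z\notin\cZ_\kappa\}\le\pi^{J'}\le R^{J'/J}+o(1)$.
\end{proof}

The next lemma applies the symmetry argument of Kudekar et al.~\cite{KKM17} to $\bA$. It uses the following theorem of Friedgut and Kalai \cite[Theorem~2.1]{FK96}. Let an increasing family of subsets of an $N$-element set be invariant under a transitive group. Let $\phi(\rho)$ be its probability when each element is included independently with probability $\rho$. If $0<\eta<1/2$ and $\phi(\rho)>\eta$, then
\begin{equation}\label{eq:FK}
\phi(\rho')>1-\eta\qquad\text{for }\rho'=\rho+c_1\frac{\log(1/(2\eta))}{\log N},
\end{equation}
provided that $\rho'\le1$. Here $c_1$ is an absolute constant.

\begin{lemma}[Isolation for BCH codes]\label{lem:bchiso}
Let $\tau>0$. Consider extended BCH codes with $n\to\infty$, where $q$ may vary, and decoding parameters with
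\[
r_0\ge n/\log^2n\qquad\text{and}\qquad\liminf\,\rank(\bA)/n>\tau .
\]
Then a random set $\cE$ of size $t\le\tau n$ is isolated for $\bA$ with probability $1-o(1)$.
\end{lemma}
\begin{proof}
For fixed $l$, the rows $(l,a)$ span the vectors $(\theta^l(P(\alpha)))_{\alpha\in\Fqm}$ with $\deg P<r_l$. So the row span of $\bA$ is invariant under the affine group of $\Fqm$, which is doubly transitive. For a position $i$, consider the increasing family of sets $\cX\subseteq[n]\setminus\{i\}$ with $i\in\cl(\cX)$. It is invariant under a transitive group, and its probability $\phi(\rho)$ does not depend on $i$.

Give the positions independent uniform labels from the unit interval, and let $\cX_\rho$ be the set of positions with label at most $\rho$. The nullity of $\bA|_{\cX_\rho}$ counts the columns in $\cX_\rho$ that are spanned by the columns with smaller labels. Hence
\begin{equation}\label{eq:area}
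\EE[\nul(\bA|_{\cX_\rho})]=n\int_0^\rho\phi,\qquad\text{and in particular}\qquad\int_0^1\phi=1-\frac{\rank(\bA)}n .
\end{equation}
Fix $\tau<\tau'<\rho<\liminf\rank(\bA)/n$, and let $\eta:=\log^{-4}n$. If $\phi(\rho)>\eta$, then \eqref{eq:FK} gives $\int_0^1\phi\ge1-\rho-o(1)$. For large $n$ this contradicts \eqref{eq:area}. So $\phi(\rho)\le\eta$, and $\EE[\nul(\bA|_{\cX_\rho})]\le n/\log^4n$.

Let $\cW$ consist of the $\lceil\tau'n\rceil$ positions with the smallest labels. This is a uniformly random set of that size. With probability $1-o(1)$, we have $\cW\subseteq\cX_\rho$ and, by Markov's inequality, $\nul(\bA|_\cW)\le n/\log^3n$. For such $\cW$, Lemma~\ref{lem:subsample} with $g=r_0$ shows that a random $t$-subset of $\cW$ fails to be isolated with probability at most
\[
2n\cdot2^{n/\log^3n}\exp\Bigl(-\Bigl(1-\frac{\tau}{\tau'}\Bigr)\frac{n}{2\log^2n}\Bigr)=o(1).\qedhere
\]
\end{proof}

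\begin{theorem}[Radius for BCH codes of constant rate]\label{thm:bch}
Consider extended BCH codes with $n\to\infty$ and $k/n\to R\in(0,1)$. Let $\tau>0$ be fixed, and let $\cE$ be random of size $t\le\tau n$. Then $\Psuc\to1$ in each of the following cases.
\begin{enumerate}
\item[(i)] The numbers $q$ and $\gamma\in(0,1]$ are fixed, $s\ge n^\gamma$ and $\tau<1-R^\gamma$. We use the interval parameters with $\beta=\lceil n^{1-\gamma}\rceil$.
\item[(ii)] The number $\eps>0$ is fixed, $q$ is arbitrary, $s\ge2m\lceil m/\eps\rceil^m$ and $\tau<1-R-\eps$. We use the box parameters with $c=\lceil m/\eps\rceil$.
\end{enumerate}
\end{theorem}
\begin{proof}
In both cases we verify the hypotheses of Lemma~\ref{lem:bchiso} and show that $\nul(\bB)=0$ with probability $1-o(1)$. Lemma~\ref{lem:crux} then gives the claim. We use throughout that $r\ge(n-k)/m$ and $m\le\log_2n$.

(i) For large $n$, we have $\beta\le r$ and $r_0\ge n/\log^2n$. Choose positive integers $J',J$ with $J'/J<\gamma$ and $\tau<1-R^{J'/J}$. With $\kappa$ as in Lemma~\ref{lem:density},
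\[
\sum_{l=0}^{\kappa-1}(r-r_l)\le(\beta-1)q^\kappa\le n^{1-\gamma+J'/J}=o(n).
\]
By \eqref{eq:bchrank} and Lemma~\ref{lem:density}, $\liminf\rank(\bA)/n>\tau$. Since $s\beta\ge n$, Lemma~\ref{lem:nullity}(i) gives $\Pr\{\nul(\bB)>0\}\le q^{-(1-\tau)n}$.

(ii) For large $n$, we have $mr\ge n-k\ge\eps n$, so $c\ge q^m/r$. By \eqref{eq:boxr}, $r-r_l<\eps n/m$ for all $l$. Hence, for large $n$,
\[
r_0\ge(n-k-\eps n)/m\ge n/\log^2n .
\]
Inequality \eqref{eq:bchrank} with $\kappa=m$ gives $\rank(\bA)\ge n-k-\eps n$. Finally, Lemma~\ref{lem:box} gives $\Pr\{\nul(\bB)>0\}\le tq^{-2m}\le1/n$.
\end{proof}

In (ii), the required interleaving order is constant if $m$ is fixed. It is $n^{o(1)}$ whenever $\log q/\log(m+1)\to\infty$.

\subsection{Discussion and Numerical Results}

Table~\ref{tab:asym} compares the asymptotic radii for binary codes. Decoding the rows separately reaches the ratio $t/d=1-2^{-s}$, which also stays below one. By Corollary~\ref{cor:all}, five rows suffice to pass the designed distance for every family of binary alternant codes with $d\to\infty$ and $d=o(n)$.

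\begin{table}[ht]
\centering
\caption{Asymptotic ratio $t/d$ for $q=2$, rounded to two decimals.}\label{tab:asym}
\begin{tabular}{l|ccccc}
$s$&$2$&$5$&$10$&$25$&$100$\\\hline
Classical decoder (Theorem~\ref{thm:classical})&$0.67$&$0.83$&$0.91$&$0.96$&$0.99$\\
Algorithm~\ref{alg}, every alternant code (Corollary~\ref{cor:all})&$0.75$&$1.11$&$1.43$&$1.89$&$2.65$\\
Algorithm~\ref{alg}, random multipliers (Theorem~\ref{thm:random})&$0.80$&$1.25$&$1.76$&$2.50$&$3.82$
\end{tabular}
\end{table}

Theorem~\ref{thm:all} requires large $d$ and $n/d$, so it is mainly of asymptotic interest. The bound \eqref{eq:explicit} is already effective for short codes. Table~\ref{tab:finite} evaluates it for the two binary parameter sets of \cite[Section~6.3.4]{Liu24}, where $n=2^m-1$. We take $t=\min\{s\beta,\,D-m-1\}-8$, for which \eqref{eq:explicit} gives $\Psuc\ge1-2^{-7}$. The entries are values of this bound, not simulation results.

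\begin{table}[ht]
\centering
\caption{Numbers of errors $t$ that Algorithm~\ref{alg} corrects with probability above $0.99$, for $q=2$ and random column multipliers.}\label{tab:finite}
\begin{tabular}{c|cccc|cccc}
&\multicolumn{4}{c|}{$m=10$, $d=51$}&\multicolumn{4}{c}{$m=11$, $d=101$}\\
$s$&$\lfloor\tmax\rfloor$&$\beta$&$D$&$t$&$\lfloor\tmax\rfloor$&$\beta$&$D$&$t$\\\hline
$5$&$41$&$12$&$73$&$\mathbf{52}$&$83$&$24$&$139$&$\mathbf{112}$\\
$10$&$45$&$9$&$94$&$\mathbf{75}$&$90$&$17$&$188$&$\mathbf{162}$\\
$25$&$48$&$5$&$140$&$\mathbf{117}$&$96$&$10$&$265$&$\mathbf{242}$\\
$50$&$49$&$3$&$188$&$\mathbf{142}$&$98$&$7$&$314$&$\mathbf{294}$
\end{tabular}
\end{table}

\section{Summary and Outlooks}

We have shown that $\frac{s}{s+1}(d-1)$ is the threshold of the classical joint decoder for every interleaved alternant code, and that the codes themselves can be decoded efficiently far beyond it. With conjugate syndromes, the radius for random burst errors grows like $d\log_qs$. For BCH codes of constant rate it becomes a constant fraction of the length, and for a fixed extension degree it approaches the redundancy with a constant number of rows.

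Several questions remain open. We do not know whether a polynomial-time decoder over a fixed field can do better than logarithmic growth in $s$. In particular, it is open whether interleaved binary BCH codes of constant rate can be decoded from a constant fraction of random errors with $s=n^{o(1)}$. Theorem~\ref{thm:all} covers Goppa codes, but we have not proved an analogue of Theorem~\ref{thm:bch} for them, since its proof relies on affine invariance. It would also be useful to exploit the block structure of $\bS$ for a faster implementation. Finally, the larger radius permits heavier errors in interleaved McEliece systems; its effect on key sizes requires a separate security analysis.

\end{document}
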